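\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\q}{\underline{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{An elementary proof of posterior consistency\\ for nonparametric hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vernet's theorem on weak and $L_1$ posterior consistency for the law of consecutive observations in a nonparametric hidden Markov model with finitely many states. Both topologies are handled by one bound on the square root of the likelihood ratio integrated over a half-space. The proof is self-contained. It needs neither the ergodic theory of the log-likelihood nor any result on the existence of tests, and its only limit theorem is the strong law of large numbers for i.i.d.\ variables. Three of the original assumptions turn out to be unnecessary.
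\end{abstract}

\section{Introduction}

In a hidden Markov model (HMM), a Markov chain $(X_t)$ is seen only through variables $(Y_t)$. Given the chain, these are independent, and $Y_t$ follows an emission distribution attached to the state $X_t$. Statistical inference for HMMs goes back to \citet{BaPe66}. For parametric emission distributions, the maximum likelihood estimator is studied in \citet{Do04}, and the posterior distribution in \citet{GuSh08} and \citet{GaRo14}.

For nonparametric emission distributions, posterior consistency was established by \citet[Theorem 2.1]{Ve15}. Under a condition of Kullback--Leibler type, the posterior for the law of $l$ consecutive observations is weakly consistent. Under a further entropy condition, it is consistent in $L_1$. Her proof draws on four outside sources:
\begin{itemize}
\item the almost sure and $L_1$ convergence of the normalized log-likelihood \citep{Do04}, which rests on the forgetting properties of the filter;
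\item the concentration inequality of \citet{Ri00} for dependent sequences;
\item the tests that \citet{GaRo14} derive from this inequality;
\item the merging lemma and the consistency theorem of \citet{Ba88}.
\end{itemize}
The concentration rates of \citet{Ve15b} require stronger assumptions, and use the same tests with a finer study of the log-likelihood. \citet{DOR20} avoid the limit of the log-likelihood by a comparison with the complete data likelihood. However, they control the numerator of the posterior through the consistency of maximum likelihood estimators on compact sets, which is not among Vernet's hypotheses.

In this paper we prove Vernet's theorem without any of these results. As in \citet{Sc65}, the denominator and the numerator of the posterior are treated separately. For the denominator (Lemma \ref{den}), we keep Vernet's term by term comparison of two likelihoods, but we apply it to the observed trajectory and not in expectation. This leaves $k$ random walks with negative drift, one for each hidden state. For the numerator (Lemma \ref{num}), we bound the expected square root of the likelihood ratio integrated over a half-space. Both parts of the theorem then follow by counting half-spaces.

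Square roots were used in this way for i.i.d.\ data by \citet{Wa04}, whose approach was carried over to observed Markov processes by \citet{GhTa06}. The account closest to ours is that of \citet{ChRa08}, who treat half-spaces and $L_1$ balls for independent data. These arguments go through one-step predictive densities, which in an HMM depend on the whole past through the filter. We replace that step by the inequality $2\sqrt{I}\le W+I/W$, for an explicit product $W$ over well separated blocks of observations. Leaving gaps between blocks is Bernstein's classical device, and the mean of $W$ is bounded by successive conditioning, as in \citet{Ho63} and \citet{Az67}.

Section \ref{S} states the theorem and the two lemmas. Appendix \ref{A} contains their complete proofs.

\section{Settings and main Theorem}\label{S}

\subsection{Notations}

We mostly keep the notation of \citet{Ve15}. Fix the number $k$ of hidden states, a number $\q\in(0,1/k]$ and a $\sigma$-finite measure $\lambda$ on $\RR^d$. Write $\cF$ for the set of probability densities with respect to $\lambda$, and $\Delta^k(\q)$ for the set of $k\times k$ transition matrices with all entries at least $\q$. A parameter is a pair $\theta=(Q,f)$ in $\Theta(\q)=\Delta^k(\q)\times\cF^k$.

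The HMM with parameter $\theta$ and $X_1\sim\nu$ has law $\PP^{\theta,\nu}$ and expectation $\EE^{\theta,\nu}$. The vector $Y_{1:n}=(Y_1,\dots,Y_n)$ then has law $P_n^{\theta,\nu}$, with density
\begin{equation}\label{lik}
p_n^{\theta,\nu}(y_{1:n})=\sum_{x_{1:n}}\nu_{x_1}Q_{x_1,x_2}\cdots Q_{x_{n-1},x_n}\,f_{x_1}(y_1)\cdots f_{x_n}(y_n).
\end{equation}
We drop the superscript $\nu$ when it is the stationary law $\mu^Q$ of $Q$.

If the entries of a row vector $z$ sum to zero, then $(zQ)_j=\sum_i z_i(Q_{i,j}-\q)$, so that $\|zQ\|_1\le(1-k\q)\|z\|_1$. Iterating gives Doeblin's bound
\begin{equation}\label{mix}
\|\nu Q^m-\mu^Q\|_1\le 2(1-k\q)^m
\end{equation}
for every initial law $\nu$, every $Q\in\Delta^k(\q)$ and every $m\ge1$.

Fix an integer $l\ge1$ and set
\[
D_l(\theta,\theta')=\|p_l^\theta-p_l^{\theta'}\|_{L_1(\lambda^{\otimes l})},
\qquad
d(f,f')=\max_{j}\|f_j-f'_j\|_{L_1(\lambda)}.
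\]
The least number of $d$-balls of radius $\delta$ covering a set $B$ is $N(\delta,B,d)$. We write $Ph$ for $\int h\,dP$, and $\lesssim$ for an inequality up to a factor that does not depend on $n$.

The data come from a stationary HMM with parameter $\theta^*=(Q^*,f^*)$. We take $\theta^*\in\Theta(\q)$, which Assumption (A1a) below forces in any case. The statistician uses a fixed initial law $\mu$ and a prior $\pi$ on $\Theta(\q)$, with marginal $\pi_f$ on $\cF^k$. As usual, the maps $(\theta,y)\mapsto f_j(y)$ are jointly measurable. The posterior is
\[
\pi(A\mid Y_{1:n})=\frac{I_n(A)}{I_n(\Theta(\q))},
\qquad
I_n(A)=\int_A L_n(\theta)\,\pi(d\theta),
\qquad
L_n(\theta)=\frac{p_n^{\theta,\mu}(Y_{1:n})}{p_n^{\theta^*}(Y_{1:n})}.
\]

\subsection{Main Theorem}

The assumptions on the prior are as follows.

\medskip\noindent
(A1$'$) For every sufficiently small $\epsilon>0$, some set $\Theta_\epsilon\subset\Theta(\q)$ of positive prior mass consists of parameters $(Q,f)$ satisfying
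\begin{align*}
&\text{(A1a)}\qquad \max_{i,j}|Q_{i,j}-Q^*_{i,j}|<\epsilon,\\
&\text{(A1b)}\qquad \max_{i}\int f_i^*(y)\max_{j}\log\frac{f_j^*(y)}{f_j(y)}\,\lambda(dy)<\epsilon.
\end{align*}

\noindent
(A2) For every $\delta>0$, there are a number $r_1>0$ and sets $\cF_n\subset\cF^k$ with
\[
\pi_f(\cF_n^c)\lesssim e^{-nr_1}
\qquad\text{and}\qquad
\sum_{n\ge1}N\Big(\frac{\delta}{36l},\cF_n,d\Big)\exp\Big(-\frac{n\delta^2k^2\q^2}{32l}\Big)<\infty.
\]

In (A1b), the inner maximum runs over the indices $j$ with $f_j^*(y)>0$. This is the weakest reading, since including other indices can only increase the maximum.

\begin{theorem}\label{main}
Let $\q>0$, let $\pi$ be a prior on $\Theta(\q)$, and suppose that $\min_i\mu_i\ge\q$.
\begin{enumerate}[label=\alph*)]
\item Under (A1$'$), every weak neighborhood $U$ of $P_l^{\theta^*}$ satisfies
\[
\pi\big(\{\theta:P_l^\theta\in U\}\mid Y_{1:n}\big)\longrightarrow1\qquad\PP^{\theta^*}\text{-a.s.}
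\]
\item Under (A1$'$) and (A2), every $\epsilon>0$ satisfies
\[
\pi\big(\{\theta:D_l(\theta,\theta^*)<\epsilon\}\mid Y_{1:n}\big)\longrightarrow1\qquad\PP^{\theta^*}\text{-a.s.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This statement contains Theorem 2.1 of \citet{Ve15}. Her Assumption (A1) is (A1$'$) together with three conditions, (A1c)--(A1e), on the positivity, boundedness and log-integrability of $\sum_jf_j$. They serve to make the normalized log-likelihood converge, so we do not need them. Nor do we need $l\ge3$ or a product prior. As in the original proof, the convergence is exponentially fast.
\end{remark}

The theorem follows from two lemmas. The first says that the denominator of the posterior is positive and not exponentially small.

\begin{lemma}\label{den}
Suppose that (A1$'$) holds and $\min_i\mu_i\ge\q$. Then for every $a>0$,
\[
\inf_{n\ge1}\,e^{an}I_n(\Theta(\q))>0\qquad\PP^{\theta^*}\text{-a.s.}
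\]
\end{lemma}

We measure the numerator by
\[
\rho_n(A)=\EE^{\theta^*}\sqrt{I_n(A)}.
\]
This set function is monotone, and it is subadditive because $\sqrt{x+y}\le\sqrt x+\sqrt y$. For every nonnegative function $V$ of $Y_{1:n}$, Fubini's theorem gives
\begin{equation}\label{change}
\EE^{\theta^*}[\,I_n(A)\,V\,]\le\int_A\EE^{\theta,\mu}[V]\,\pi(d\theta),
\end{equation}
with an inequality because $p_n^{\theta^*}$ may vanish. Taking $V=1$ and using Jensen's inequality, we get
\begin{equation}\label{small}
\rho_n(A)\le\sqrt{\pi(A)}.
\end{equation}
The second lemma bounds $\rho_n$ on the half-spaces
\[
H(h,\epsilon)=\{\theta\in\Theta(\q):P_l^\theta h\ge P_l^{\theta^*}h+\epsilon\}.
\]

\begin{lemma}\label{num}
For every $\epsilon\in(0,1)$ there is $c>0$ such that, for all $n\ge1$ and all measurable $h:(\RR^d)^l\to[0,1]$,
\[
\rho_n\big(H(h,\epsilon)\big)\le2e^{-cn}.
\]
\end{lemma}

\appendix

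\section{Proofs of key results}\label{A}

\subsection*{Proof of Lemma \ref{den}}

Take $\epsilon$ as in (A1$'$), so small that $\epsilon+\epsilon/\q\le a$. Fix $\theta\in\Theta_\epsilon$ and let $g=\max_j\log(f_j^*/f_j)$ be the function in (A1b). Where $f_i^*>0$, the negative part of $g$ is at most $f_i/f_i^*$. Hence $g$ is integrable under each $f_i^*\lambda$, with mean less than $\epsilon$. In particular every $g(Y_t)$ is almost surely finite, and for all $i,j,t$,
\[
\mu_i\ge\q\,\mu_i^{Q^*},\qquad
Q_{i,j}\ge e^{-\epsilon/\q}\,Q^*_{i,j},\qquad
f_j(Y_t)\ge e^{-g(Y_t)}f_j^*(Y_t).
\]
The middle inequality holds because $Q^*_{i,j}\le Q_{i,j}+\epsilon\le(1+\epsilon/\q)Q_{i,j}$. Inserting these bounds into each term of \eqref{lik} gives
\[
e^{an}L_n(\theta)\ge\q\,e^{-S_n},\qquad\text{where } S_n=\sum_{t=1}^n\big(g(Y_t)-\epsilon\big).
\]

Condition on the whole hidden chain, and sort the terms of $S_n$ by the value of $X_t$. This writes $S_n$ as a sum of $k$ partial sums of i.i.d.\ sequences with negative means. By the strong law of large numbers, each of them is almost surely bounded above as $n$ varies. So $C(\theta)=\inf_ne^{an}L_n(\theta)$ is almost surely positive, for each $\theta\in\Theta_\epsilon$.

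By Fubini's theorem, it is almost surely true that $C(\theta)>0$ for $\pi$-almost all $\theta\in\Theta_\epsilon$. On this event,
\[
\inf_ne^{an}I_n(\Theta(\q))\ge\int_{\Theta_\epsilon}C(\theta)\,\pi(d\theta)>0. \tag*{$\square$}
\]

\subsection*{Proof of Lemma \ref{num}}

Put $s=\epsilon/6$ and choose $m\ge1$ with $2(1-k\q)^m\le s$. Let $b=m+l$ and $J=\lfloor n/b\rfloor$. The blocks $Z_j=Y_{jb-l+1:jb}$, $1\le j\le J$, have length $l$, and each comes after a gap of length $m$. We claim that for every $\theta\in\Theta(\q)$, every initial law $\nu$ and every measurable $v$,
\begin{equation}\label{claim}
|v|\le1\ \text{ and }\ P_l^\theta v\le-3s
\quad\Longrightarrow\quad
\EE^{\theta,\nu}\prod_{j=1}^Je^{sv(Z_j)}\le(1-s^2)^J.
\end{equation}

Indeed, given $Y_{1:(j-1)b}$, the state $X_{(j-1)b+1}$ has some law $\nu'$, and by the Markov property $Z_j$ has law $P_l^{\theta,\nu'Q^m}$. The mean of $v$ is a linear function of the initial law, with coefficients in $[-1,1]$. So by \eqref{mix}, whatever $\nu'$ is, the conditional mean of $v(Z_j)$ is at most $P_l^\theta v+s\le-2s$. Since $e^x\le1+x+x^2$ on $[-1,1]$, the conditional mean of $e^{sv(Z_j)}$ is at most $1-2s^2+s^2=1-s^2$. Applying this for $j=J,J-1,\dots,1$ proves \eqref{claim}.

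We may assume that $H=H(h,\epsilon)$ is nonempty, so that $P_l^{\theta^*}h+6s\le1$. Set
\[
v=h-P_l^{\theta^*}h-3s,\qquad W=\prod_{j=1}^Je^{sv(Z_j)}.
\]
Then $|v|\le1$, $P_l^{\theta^*}v=-3s$, and $P_l^\theta(-v)\le-3s$ for every $\theta\in H$. Thus \eqref{claim} applies to $v$ under $\theta^*$, and to $-v$ under every $\theta\in H$. Taking expectations in $2\sqrt{I_n(H)}\le W+I_n(H)/W$ and using \eqref{change}, we obtain
\[
2\rho_n(H)\le\EE^{\theta^*}[W]+\int_H\EE^{\theta,\mu}[1/W]\,\pi(d\theta)\le2(1-s^2)^J.
\]
Finally $(1-s^2)^J\le e^{-s^2(n/b-1)}\le2e^{-cn}$, where $c=s^2/b$ does not depend on $h$. \hfill$\square$

\subsection*{Proof of Theorem \ref{main}}

In either part, let $A$ be the complement in $\Theta(\q)$ of the set in the statement. It is enough to show that
\begin{equation}\label{goal}
\rho_n(A)\lesssim e^{-2an}\qquad\text{for some }a>0.
\end{equation}
Indeed, the series $\sum_ne^{an}\sqrt{I_n(A)}$ then has finite mean, so $I_n(A)=o(e^{-2an})$ almost surely. Lemma \ref{den} now gives $\pi(A\mid Y_{1:n})=o(e^{-an})$ almost surely.

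\medskip
a) The neighborhood $U$ contains a set $\{P:|Ph_i-P_l^{\theta^*}h_i|<\epsilon,\ 1\le i\le M\}$ with bounded continuous $h_i$. After rescaling, we may suppose that $0\le h_i\le1$ and $0<\epsilon<1$. Then $A$ is covered by the $2M$ half-spaces $H(h_i,\epsilon)$ and $H(1-h_i,\epsilon)$, and Lemma \ref{num} gives \eqref{goal}.

\medskip
b) We may suppose that $\epsilon<1$. Let $c$ be the constant of Lemma \ref{num} for $\epsilon/4$. Apply (A2) with $\delta=\min(\epsilon/8,\sqrt c)$, and write $N_n=N(\delta/(36l),\cF_n,d)$. The terms of the series in (A2) are bounded and $k\q\le1$, so $N_n\lesssim e^{cn/2}$.

Let $w_Q$ be the stationary law of $X_{1:l}$ under $Q$, a probability vector with $k^l$ entries. In \eqref{lik}, change first the weights and then the $l$ emission densities one at a time. This gives
\[
D_l(\theta,\theta')\le\|w_Q-w_{Q'}\|_1+l\,d(f,f').
\]
The probability vectors with $k^l$ entries can be covered by a finite number $K$ of sets of $\|\cdot\|_1$-diameter at most $\delta$, and $\cF_n$ by $N_n$ sets of $d$-diameter at most $\delta/l$. Hence $\Delta^k(\q)\times\cF_n$ is covered by $KN_n$ cells of $D_l$-diameter at most $2\delta\le\epsilon/4$.

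Suppose that a cell contains a point $\theta'\in A$. As in \citet{GaRo14}, consider the indicator $h$ of the set $\{p_l^{\theta'}>p_l^{\theta^*}\}$. Then $P_l^{\theta'}h-P_l^{\theta^*}h=\frac12D_l(\theta',\theta^*)\ge\epsilon/2$, so every $\theta$ in the cell satisfies
\[
P_l^\theta h-P_l^{\theta^*}h\ge\epsilon/2-D_l(\theta,\theta')\ge\epsilon/4.
\]
The cell therefore lies in $H(h,\epsilon/4)$. So $A$ is covered by $\Delta^k(\q)\times\cF_n^c$ and at most $KN_n$ such half-spaces. By \eqref{small} and Lemma \ref{num},
\[
\rho_n(A)\le\sqrt{\pi_f(\cF_n^c)}+2KN_ne^{-cn}\lesssim e^{-nr_1/2}+e^{-cn/2},
\]
which proves \eqref{goal}. \hfill$\square$

\end{document}
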